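\documentclass[11pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\ii}{\mathrm i}
\newcommand{\rr}{\mathcal R}
\newcommand{\m}{\mathcal M}
\newcommand{\n}{\mathcal N}
\newcommand{\q}{\mathcal Q}
\newcommand{\sN}{{}^*\mathbb N}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Real forms of ultrapowers]{Uniqueness of the real form of the ultrapower of the hyperfinite II$_1$-factor}
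\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The real version of Connes' embedding conjecture is formulated with one particular real form of the
ultrapower $\rr^\om$ of the hyperfinite II$_1$-factor.
We prove that, under the continuum hypothesis, there is no other.
Without any set-theoretic assumption, every II$_1$-factor with separable predual that is elementarily
equivalent to $\rr$ has exactly one real form, and carries exactly one outer action of each finite group.
Thus the uniqueness theorems of St\o rmer, Giordano--Jones and Jones follow from the first-order theory
of $\rr$, and hold for continuum many non-amenable factors.
The reason is that every periodic automorphism of $\rr^\om$ is inner on each separable subalgebra.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

In 1980, St\o rmer \cite{St80} and Giordano and Jones \cite{GJ} proved the following about the hyperfinite
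II$_1$-factor $\rr$.

\begin{thm}[St\o rmer; Giordano, Jones]\label{thm:stormer}
Any two involutory $*$-anti\-auto\-morph\-isms of $\rr$ are conjugate.
Equivalently, up to isomorphism $\rr$ has only one real form $\rr_r$.
\end{thm}

Burgdorf, Dykema, Klep and Schweighofer \cite{BDKS} took this as the basis for a real version of Connes'
embedding conjecture \cite{Co76}, with $\rr_r^\om$ in the place of $\rr^\om$, and proved the two versions
equivalent.
Both are now known to be false \cite{MIP}; see also \cite{ALT}.
The passage between them rests on the identity $\rr^\om=\rr_r^\om+\ii\rr_r^\om$,
and it is natural to ask whether this real structure is intrinsic to $\rr^\om$.
Theorem~\ref{thm:stormer} says nothing about that.
The factor $\rr^\om$ is not hyperfinite, and an antiautomorphism of it is an abstract map, with no given
relation to sequences in $\rr$.

Two II$_1$-factors are \emph{elementarily equivalent}, written $\m\equiv\n$, if they have isomorphic
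ultrapowers or, what is the same, if they have the same continuous first-order theory \cite{BBHU,FHS2}.
There are continuum many non-isomorphic II$_1$-factors $\n\equiv\rr$ with separable predual \cite{FHS3},
and by \cite{Co76} only one of them is amenable.
Our main result extends Theorem~\ref{thm:stormer} to all of them, and to the ultrapower.

\begin{thm}\label{thm:main}
Let $\n$ be a II$_1$-factor with $\n\equiv\rr$.
\begin{enumerate}[{\rm(a)}]\itemsep0pt
\item If $\n$ has separable predual, then $\n$ has exactly one real form up to isomorphism.
\item Every real form of $\n$ is elementarily equivalent to $\rr_r$.
\item If the continuum hypothesis holds and $\om$ is a free ultrafilter on $\N$, then every real form of
$\rr^\om$ is isomorphic to $\rr_r^\om$.
\end{enumerate}
\end{thm}

We do not know whether the continuum hypothesis is needed in (c).
Ultraproducts of matrix algebras behave differently: they have at least two real forms
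(Remark~\ref{rem:matrix}).

Theorem~\ref{thm:main} comes from a rigidity property of $\rr^\om$, which needs no set-theoretic assumption.
Write $\overline{a+\ii b}=a-\ii b$ for $a,b\in\rr_r^\om$.

\begin{thm}\label{thm:local}
Let $\om$ be a countably incomplete ultrafilter, for instance a free ultrafilter on $\N$.
Let $\theta$ be a linear (resp.\ conjugate-linear) $*$-automorphism of $\rr^\om$ such that $\theta^m$ is inner
for some $m\ge1$.
Then for every countable set $F\subseteq\rr^\om$ there is a unitary $w\in\rr^\om$ with
\[
\theta(x)=wxw^*\qquad(\text{resp. }\theta(x)=w\bar xw^*)\qquad\text{for all }x\in F.
\]
\end{thm}

In the terminology of \cite{Sh}, periodic automorphisms of $\rr^\om$ are $\aleph_0$-locally inner.
This also extends the uniqueness of outer actions of finite groups on $\rr$, due to Connes \cite{Co77} for
cyclic groups and to Jones \cite{Jo} in general.

\begin{cor}\label{cor:groups}
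Let $\n\equiv\rr$ have separable predual.
Then every finite group has exactly one outer action on $\n$ up to conjugacy.
\end{cor}

The closest earlier work is that of Alekseev and Thom \cite{AT} and of Ando and Goldbring \cite{AG} on
matrix ultraproducts.
In particular, it is shown in \cite{AT} that isomorphisms of matrix ultraproducts preserve internal
subalgebras.
From these papers we borrow the idea of describing a subalgebra by a tuple of unitaries with spectral gap.
We do not need the internality theorem of \cite{ALT} on which they rely, except in Remark~\ref{rem:matrix}.
Instead we show, by an elementary argument built on the linearity test of Blum, Luby and Rubinfeld
\cite{BLR}, that automorphisms of $\rr^\om$ preserve all ultraproducts of finite sets of unitaries.
They therefore act on the sizes of such sets.
These sizes are linearly ordered, so a periodic automorphism fixes all of them, and this will force it to be
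given coordinatewise on large subalgebras.

\section{Real forms of finite factors}\label{sec:real}

All factors carry their normalized trace $\tau$, and $\|x\|_2=\tau(x^*x)^{1/2}$.
For a tuple, $\|x\|_2$ is the maximum over its entries.
We write $U(\m)$ for the unitary group of $\m$ and $(\m)_1$ for its unit ball in the operator norm.

\begin{dfn}
A \emph{conjugation} of a finite factor $\m$ is a conjugate-linear $*$-automorphism $\sigma$ with
$\sigma^2=\id$.
Its fixed point algebra $\m_\sigma$ is called a \emph{real form} of $\m$.
For $v\in U(\m)$ we put $\sigma^v=\Ad v\circ\sigma\circ\Ad v^*$.
\end{dfn}

\begin{rem}
Conjugations correspond to involutory $*$-antiautomorphisms through $\alpha(x)=\sigma(x^*)$.
We have $\m=\m_\sigma\oplus\ii\m_\sigma$, so $\m_\sigma\cong\m_\rho$ if and only if $\sigma$ and $\rho$ are
conjugate by an automorphism of $\m$.
Likewise, elementary equivalence of real forms means elementary equivalence of the pairs $(\m,\sigma)$.
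See \cite[Section 2]{BDKS} for more background.
\end{rem}

We need two lemmas of a kind familiar from the classification of automorphisms \cite{Co77,St80,Gi}.
The first one rests on the following result of Ozawa.

\begin{prop}[{\cite[Prop.~2.7]{BDKS}}]\label{prop:half}
A real von Neumann algebra of type II$_1$ is a $2\times2$ matrix algebra over a real von Neumann algebra.
In particular, a real form of a II$_1$-factor contains a projection of trace $\frac12$.
\end{prop}

\begin{lemma}\label{lem:cocycle}
Let $\gamma$ be a conjugate-linear $*$-automorphism of a II$_1$-factor $\q$, and let $c\in U(\q)$ satisfy
$\gamma^2=\Ad c$ and $\gamma(c)=c$.
Then there is $y\in U(\q)$ with $y\gamma(y)c=1$.
\end{lemma}

\begin{proof}
Let $\gamma$ act entrywise on matrices over $\q$ and put
\[
Y=\begin{pmatrix}0&1\\c^*&0\end{pmatrix}.
\]
Then $Y\gamma(Y)=c^*1$, so $\Ad Y\circ\gamma$ is a conjugation of $M_2(\q)$.
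It fixes a projection $e$ of trace $\frac12$.
Choose a column $z\in\q^{2\times1}$ with $z^*z=1$ and $zz^*=e$.
The isometry $Y\gamma(z)$ has range projection $e$ as well, so $Y\gamma(z)=zy$ with $y\in U(\q)$.
Now
\[
zy\gamma(y)=Y\gamma(zy)=Y\gamma(Y)\gamma^2(z)=zc^*,
\]
and multiplying by $z^*$ gives $y\gamma(y)=c^*$.
\end{proof}

In the second lemma we average over a spectral cut, a device which goes back to \cite{Co76}.

\begin{lemma}\label{lem:root}
Let $\rho$ be a conjugation of a finite factor $\m$, let $z\in U(\m)$ satisfy $z\rho(z)=1$, and let
$G\subseteq(\m)_1$ be finite.
Then there is a unitary $v\in W^*(z)$ with
\[
\rho^v=\Ad z\circ\rho\qquad\text{and}\qquad\sum_{x\in G}\|[v,x]\|_2^2\le3\sum_{x\in G}\|[z,x]\|_2.
\]
\end{lemma}

\begin{proof}
The antiautomorphism $x\mapsto\rho(x^*)$ fixes $z$, hence every element of the abelian algebra $W^*(z)$.
So if $v\in W^*(z)$ is any unitary square root of $z$, then $v\rho(v^*)=z$, and thus $\rho^v=\Ad z\circ\rho$.

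For $t\in[0,2\pi)$ define $f_t(e^{\ii s})=e^{\ii s/2}$, where $s\in[t,t+2\pi)$.
If $\lambda,\mu$ are joined by an arc of length $d\le\pi$, then $e^{\ii t}$ lies on this arc with
probability $d/2\pi$.
Hence the mean of $|f_t(\lambda)-f_t(\mu)|^2$ over $t$ is at most $2d/\pi+d^2/4\le3|\lambda-\mu|$.
Integrating against the joint spectral measure, at the vector $x$, of left and right multiplication by $z$,
we see that the mean of $\|[f_t(z),x]\|_2^2$ is at most $3\|x\|_2\|[z,x]\|_2$.
Take $v=f_t(z)$ for a suitable $t$.
\end{proof}

\section{Periodic automorphisms of the ultrapower}\label{sec:periodic}

Write $\rr=\bigotimes_1^\infty M_2(\C)$, and let $\rr_k$ be the product of the first $k$ tensor factors.
Entrywise complex conjugation is a conjugation $\kappa$ of $\rr$ with fixed point algebra $\rr_r$.
We use the same letter for the induced conjugation $x\mapsto\bar x$ of $\rr^\om$.

In this section, $\om$ is a countably incomplete ultrafilter on a set $I$, all limits in $n\in I$ are taken
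along $\om$, and $\ep_n>0$ are fixed numbers with $\ep_n\to0$.
By a \emph{$\pm$automorphism} we mean a linear or conjugate-linear $*$-automorphism of $\rr^\om$.
Such a map preserves the operator norm and $\|\cdot\|_2$.
Commutants of subsets of $\rr$ and of $\rr^\om$ are taken in $\rr$ and in $\rr^\om$, respectively.

For nonempty sets $S_n\subseteq\rr^m$, uniformly bounded in operator norm, let $[S_n]\subseteq(\rr^\om)^m$
be the set of classes of all families $(s_n)$ with $s_n\in S_n$.
Sets of this form are called \emph{internal}.
For $k\colon I\to\N$ put $B_k=\prod_\om\rr_{k(n)}$.
By a diagonal argument, every countable subset of $\rr^\om$, and also the union of any countable family of
algebras $B_k$, is contained in some $B_l$.
We will often use that an estimate which holds in the limit for all families $(s_n)$ with $s_n\in S_n$ holds
in the limit uniformly on $S_n$.

\begin{dfn}
\begin{enumerate}[(i)]\itemsep0pt
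\item A set $S\subseteq(\rr^\om)^m$ is \emph{absolute} if $\theta(S)$ is internal for every
$\pm$automorphism $\theta$.
\item A \emph{formula} is a function obtained from the functions $\|p(x_1,\dots,x_m)\|_2$, where $p$ is a
$*$-polynomial with coefficients in $\rr^\om$, by finitely many compositions with continuous functions and
suprema or infima over absolute sets.
\item A set is \emph{pseudofinite} if it is of the form $[S_n]$ with finite sets $S_n\subseteq U(\rr)^m$.
\end{enumerate}
\end{dfn}

The sets $(\rr^\om)_1$ and $U(\rr^\om)$ are absolute.
Absolute sets are internal, and they are closed under finite products and under images by $*$-polynomial maps
with coefficients in $\rr^\om$.
If $S$ is absolute and $f$ is a formula, then $\theta(S)$ is absolute and $f\circ\theta^{-1}$ is a formula.
Choosing representatives for the coefficients and for the sets in $f$, we get functions $f_n$ with
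\begin{equation}\label{eq:los}
f(x)=\lim f_n(x_n)\qquad\text{whenever }(x_n)\text{ represents }x.
\end{equation}
In particular, the infimum of a formula over an internal set is attained.

\begin{lemma}\label{lem:calculus}
Let $S$ and $T$ be absolute and let $f$ be a formula.
\begin{enumerate}[\rm(i)]\itemsep0pt
\item Let $Z\subseteq T$.
Suppose that for each $x\in S$ all minimizers of $f(x,\cdot)$ on $T$ lie in $Z$, and that each point of $Z$
is the only minimizer for some $x\in S$.
Then $Z$ is absolute.
\item Suppose that $Z=\{x\in S\mid f(x)=0\}$ is nonempty and that, for some $C>0$, we have
$\dist(x,Z)\le Cf(x)$ for all $x\in S$.
Then $Z$ is absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The hypotheses are preserved by $\pm$automorphisms, so it suffices to show that $Z$ is internal.
Write $S=[S_n]$ and $T=[T_n]$.
For $x\in S_n$ choose $g_n(x)\in T_n$ minimizing $f_n(x,\cdot)$ up to $\ep_n$.
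If $(x_n)$ represents $x\in S$, with $x_n\in S_n$, then by \eqref{eq:los} the family $(g_n(x_n))$ represents
a minimizer of $f(x,\cdot)$.
Hence $Z=[g_n(S_n)]$.

(ii) Apply (i) with $T=S$ to the formula $\|x-y\|_2+2Cf(y)$.
\end{proof}

We use quantum expanders in the following form: there are constants $d$ and $L$ such that every $M_m(\C)$
contains unitaries $u_1,\dots,u_d$ with
\begin{equation}\label{eq:expander}
\|x-\tau(x)1\|_2^2\le L\sum_{j=1}^d\|[u_j,x]\|_2^2\qquad(x\in M_m(\C)).
\end{equation}
One may take the image, in the $m$-dimensional irreducible representation, of a finite subset of $SU(2)$ with
spectral gap \cite{LPS}; see \cite[Section 3.1]{AT} for an example with $d=L=2$.

\begin{lemma}\label{lem:factor}
Let $B=\prod_\om B(n)$, where the $B(n)\subseteq\rr$ are unital subalgebras isomorphic to full matrix
algebras.
Then $B''=B$, and there is $u\in U(B)^d$ with $\{u_1,\dots,u_d\}'=B'$.
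The set $U(B)$ is absolute.
For every $\pm$automorphism $\theta$ there is $l$ with $\theta(B)\subseteq B_l$.
\end{lemma}

\begin{proof}
Choose unitaries as in \eqref{eq:expander} in each $B(n)$.
Since $L^2(\rr)=L^2(B(n))\otimes L^2(B(n)')$, the resulting tuple $u$ satisfies
\[
\|x-E(x)\|_2^2\le L\sum_j\|[u_j,x]\|_2^2\qquad(x\in\rr^\om),
\]
where $E$ is the conditional expectation onto $\prod_\om B(n)'$.
So this algebra is the commutant both of $u$ and of $B$, and $(B')_1$ is absolute by
Lemma~\ref{lem:calculus}(ii).

For $x\in\rr$, the element $E_{B(n)}(x)$ lies in the closed convex hull of $\{yxy^*\mid y\in U(B(n)')\}$.
Hence
\[
\|x-E_B(x)\|_2\le f(x):=\sup_{y\in(B')_1}\|[x,y]\|_2\qquad(x\in\rr^\om),
\]
and $B''=B$.
If $x$ is unitary, write $E_B(x)=v|E_B(x)|$ with $v\in U(B)$.
Then $\|v-E_B(x)\|_2^2\le1-\|E_B(x)\|_2^2=\|x-E_B(x)\|_2^2$, so $\dist(x,U(B))\le2f(x)$ and $U(B)$ is
absolute.
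Finally, if the entries of $\theta(u)$ lie in $B_l$, then $\theta(B)=\theta(u)''\subseteq B_l''=B_l$.
\end{proof}

The next proposition is the heart of the matter.
Its first step is a version of the Fourier-analytic proof \cite{BCHKS} of the linearity test.

\begin{prop}\label{prop:pseudofinite}
Every $\pm$automorphism maps pseudofinite sets to pseudofinite sets.
\end{prop}

\begin{proof}
Let $S=[S_n]$ be pseudofinite.
After moving the points of $S_n$ by at most $\ep_n$, we may assume $S_n\subseteq U(\rr_{k(n)})^m$ for some $k$.
The following objects are chosen for each $n$ separately.
We drop the index $n$, and use the same letters for the resulting elements of $\rr^\om$.

Write $S_n=\{h_1,\dots,h_N\}$.
In the commutant of $B^{(0)}=\rr_{k(n)}$ choose mutually commuting unital subalgebras
\[
B^{(1)},\dots,B^{(N)}\cong B^{(0)}\qquad\text{and}\qquad A,\tilde A\cong M_2(\C)^{\otimes N}.
\]
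The copy in $B^{(i)}$ of $b\in B^{(0)}$ is denoted by $b^{(i)}$.
We identify the algebra generated by $A$ and $\tilde A$ with $A\otimes A$, so that $A=A\otimes1$.
Let
\[
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
X^s=\bigotimes_iX^{s_i},\quad Z^s=\bigotimes_iZ^{s_i}\qquad(s\in\F_2^N).
\]
The elements $X^sZ^t$ form an orthonormal basis of $A$.
We write $X_i$ and $Z_i$ for the copies of $X$ and $Z$ in the $i$th tensor factor.

\smallskip
\emph{Step 1. The set $V=[\{X^s\mid s\in\F_2^N\}]$ is absolute.}
Let $\Sigma\in A\otimes A$ be the flip, and let $C\in A\otimes A$ be the permutation matrix of
$(s,t)\mapsto(s,s+t)$.
Then $C(X^sZ^t\otimes1)C^*=X^sZ^t\otimes X^s$.
Consider the formula
\[
f(x)=\|CxC^*-x\Sigma x\Sigma\|_2.
\]
It vanishes at each $X^s$.
For a unitary $x=\sum c_{s,t}X^sZ^t\in A$ we have $x\Sigma x\Sigma=x\otimes x$ and $\sum|c_{s,t}|^2=1$, whence
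\[
f(x)^2=2-2\sum_{s,t}|c_{s,t}|^2\operatorname{Re}c_{s,0}
\ge\min_s\,(2-2\operatorname{Re}c_{s,0})=\min_s\|x-X^s\|_2^2.
\]
The unitary group of $\prod_\om A$ is absolute by Lemma~\ref{lem:factor}, so Lemma~\ref{lem:calculus}(ii)
applies.

\smallskip
\emph{Step 2. The set $V_1=[\{X_1,\dots,X_N\}]$ is absolute.}
Choose a unitary $r\in M_2(\C)$ with $rXr^*=(X+Z)/\sqrt2$, and let $H=r^{\otimes N}\in A$.
If $s$ has $j$ nonzero entries, then
\[
\|X^s-HX^sH^*\|_2^2=2-2^{1-j/2}.
\]
So the formula $f(x)=\bigl|\|x-HxH^*\|_2^2-2+\sqrt2\bigr|$ is zero on $V_1$ and at least $\sqrt2-1$ on
$V\setminus V_1$.
Thus $\dist(x,V_1)\le5f(x)$ on $V$, and Lemma~\ref{lem:calculus}(ii) applies again.

\smallskip
\emph{Step 3.} Let $u$ be the tuple given by Lemma~\ref{lem:factor} for $B_k$.
\emph{The set
\[
T=\bigl[\{(u^{(i)},h_i^{(i)})\mid1\le i\le N\}\bigr]
\]
is absolute.}
It is enough to show that for any unitaries $g_i\in B^{(i)}$ there is a polynomial $p$, of a fixed shape and
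with unitary coefficients, such that $p(X_i)=g_i$ for all $i$.
For then $T$ is a polynomial image of $V_1$.
Put
\[
P_i=\frac{1+Z_i}2=\frac{1+\sqrt2\,HX_iH^*-X_i}2,\qquad W=\prod_{i=1}^N\bigl(P_i+(1-P_i)g_i\bigr).
\]
The factors of $W$ are commuting unitaries, and all but the $i$th commute with $X_i$.
Since $X_iP_i=(1-P_i)X_i$, we get $X_iWX_iW^*=P_ig_i+(1-P_i)g_i^*$.
Therefore $c_i=P_iX_iWX_iW^*$ equals $P_ig_i$, and $g_i=c_i+X_ic_iX_i$.

\smallskip
\emph{Step 4. The set $S$ is absolute.}
For $(a,b)\in T$ and $y\in U(\rr^\om)^m$ let
\[
f(a,b,y)=\inf_{v\in U(\rr^\om)}\bigl(\|vav^*-u\|_2+\|vbv^*-y\|_2\bigr).
\]
Let $(a,b)=(u^{(i)},h_i^{(i)})$, where $i$ depends on $n$, and let $\Sigma_i\in\rr^\om$ be given by the flips
of $B^{(0)}\otimes B^{(i)}$.
Taking $v=\Sigma_i$ shows $f(a,b,h_i)=0$.
Conversely, let $f(a,b,y)=0$ and let $v$ attain the infimum.
Then $v\Sigma_i$ commutes with $u$, hence with $B_k$, and so $y=v\Sigma_ih_i\Sigma_iv^*=h_i$.
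Now use Lemma~\ref{lem:calculus}(i).

\smallskip
Thus $\theta(S)=[T_n]$ for some sets $T_n$.
By Lemma~\ref{lem:factor}, $\theta(S)\subseteq U(B_l)^m$ for some $l$.
So we may replace each point of $T_n$ by a nearest point of the compact set $U(\rr_{l(n)})^m$, and then pass
to a finite $\ep_n$-dense subset.
\end{proof}

Next we count.
Let $\sN$ be the ordinary ultrapower of the ordered set $\{1,2,\dots\}$.
Let $S=[S_n]\subseteq U(\rr^\om)$ be pseudofinite and orthonormal.
Distinct points of $S$ have distance $\sqrt2$, so $S$ does not change if we replace $S_n$ by a maximal
subset whose points have mutual distances at least $1$.
For such a presentation, $S$ is identified with the ordinary ultraproduct of the finite sets $S_n$, and we put
\[
|S|=(|S_n|)\in\sN.
\]
Let $T=[T_n]$ be a second such set, presented in the same way.
Passing to nearest points, we see that the pseudofinite subsets of $S\times T$ are exactly the ordinary
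ultraproducts of nonempty subsets of $S_n\times T_n$.
Therefore
\begin{equation}\label{eq:size}
|S|\le|T|\iff\text{there is an injection $S\to T$ with pseudofinite graph.}
\end{equation}
In particular, $|S|$ does not depend on the presentation.
Every element of $\sN$ occurs as $|S|$, because $\rr$ contains infinitely many orthogonal unitaries.

By \eqref{eq:size} and Proposition~\ref{prop:pseudofinite}, each $\pm$automorphism $\theta$ induces an
order-preserving map
\[
\theta_*\colon\sN\to\sN,\qquad\theta_*(|S|)=|\theta(S)|.
\]
We have $(\theta\theta')_*=\theta_*\theta'_*$, and $\theta_*=\id$ if $\theta$ is inner or $\theta=\kappa$.

\begin{lemma}\label{lem:lift}
Let $\theta$ be a $\pm$automorphism with $\theta_*=\id$, and let $k\colon I\to\N$.
Then there are Borel maps $\varphi_n\colon U(\rr_{k(n)})\to U(\rr)$ with finite range such that
$(\varphi_n(g_n))$ represents $\theta(g)$ whenever $g$ is represented by unitaries $g_n\in\rr_{k(n)}$.
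\end{lemma}

\begin{proof}
For each $n$ choose an $\ep_n$-dense subset $\{h_{1,n},\dots,h_{N_n,n}\}$ of $U(\rr_{k(n)})$ and orthogonal
unitaries $e_{1,n},\dots,e_{N_n,n}\in\rr$.
Let $N=(N_n)\in\sN$.
Each $j\in\sN$ with $j\le N$ gives elements $h_j$ and $e_j$ of $\rr^\om$.
The sets
\[
E=\{e_j\mid j\le N\},\quad O=\{(e_i,e_j)\mid i\le j\le N\},\quad\Gamma=\{(e_j,h_j)\mid j\le N\}
\]
are pseudofinite, hence so are their images under $\theta$.

Present the orthonormal set $\theta(E)$ as $[E'_n]$ in the manner described above.
The linear order $\theta(O)$ on it is an ultraproduct of linear orders on the sets $E'_n$, and
$|\theta(E)|=N$.
So, after a change outside a set in $\om$, we can list $E'_n$ in increasing order as
$e'_{1,n},\dots,e'_{N_n,n}$.
If $\theta(e_j)=e'_{j'}$, then $\theta$ maps $\{e_i\mid i\le j\}$ onto $\{e'_i\mid i\le j'\}$, and so
$j'=\theta_*(j)=j$.

Write $\theta(\Gamma)=[\Gamma'_n]$ with finite $\Gamma'_n\subseteq U(\rr)^2$.
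For $j\le N_n$ choose a point of $\Gamma'_n$ whose first entry is nearest to $e'_{j,n}$, and call its second
entry $h'_{j,n}$.
The only point of $\theta(\Gamma)$ with first entry $e'_j$ is $(e'_j,\theta(h_j))$.
Hence $\theta(h_j)=h'_j$ for all $j\le N$.
Put $\varphi_n(g)=h'_{j,n}$, where $j$ is the least index with $\|g-h_{j,n}\|_2\le\ep_n$.
\end{proof}

To turn the maps $\varphi_n$ into unitaries we use a stability theorem of Gowers and Hatami \cite{GH}, in the
operator algebraic form of De Chiffre, Ozawa and Thom \cite{DOT}.
We include the short proof of the version needed here.
The factor $\q$ is regarded as a corner of $\q\overline\otimes B(K)$.
The trace $\Tr$ of the latter extends $\tau$ and defines $\|\cdot\|_2$.

\begin{lemma}\label{lem:GH}
Let $\q$ be a finite factor, $G$ a compact metrizable group, and $\varphi\colon G\to U(\q)$ a Borel map with
finite range such that $\|\varphi(gh)-\varphi(g)\varphi(h)\|_2\le\delta$ for all $g,h$.
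Then, for some Hilbert space $K$, there are a projection $p$ and an element $V$ of $\q\overline\otimes B(K)$
with $V^*V=1_\q$, and a continuous unitary representation $\pi$ of $G$ in $p(\q\overline\otimes B(K))p$, such
that
\[
\|p-VV^*\|_2\le4\delta,\qquad\|\pi(g)-V\varphi(g)V^*\|_2\le5\delta\qquad(g\in G).
\]
\end{lemma}

\begin{proof}
Take $K=\C\oplus L^2(G)$ and define $V\colon L^2(\q)\to L^2(G,L^2(\q))$ by $(V\xi)(h)=\varphi(h^{-1})\xi$.
If $\lambda$ denotes left translation, then $\|\lambda_gV-V\varphi(g)\|_2\le\delta$.
So $a=\int_G\lambda_gVV^*\lambda_g^*\,dg$ commutes with $\lambda$ and satisfies $\|a-VV^*\|_2\le2\delta$.
The spectral projection $p=1_{[1/2,1]}(a)$ is a nearest projection to $a$, so $\|p-a\|_2\le2\delta$.
Put $\pi(g)=\lambda_gp$.
\end{proof}

\begin{prop}\label{prop:inner}
Let $\theta$ be a linear $*$-automorphism of $\rr^\om$ with $\theta_*=\id$, and let $k\ge3$.
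Then $\theta=\Ad w$ on $B_k$ for some $w\in U(\rr^\om)$.
If $\theta(B_k)=B_k$, then $w$ can be chosen in $B_k$.
\end{prop}

\begin{proof}
Let $\varphi_n$ be as in Lemma~\ref{lem:lift}.
Since $\theta$ is multiplicative and linear,
\[
\delta_n:=\sup_{g,h}\|\varphi_n(gh)-\varphi_n(g)\varphi_n(h)\|_2\to0,\qquad\|\varphi_n(\ii1)-\ii1\|_2\to0.
\]
We first describe a construction which will be used twice.
Let $\q_n$ be either $\rr$ or $\rr_{k(n)}$, and assume that $\varphi_n$ takes values in $\q_n$.
Let $G_n\subseteq U(\rr_{k(n)})$ be a closed subgroup containing $\ii1$.
Apply Lemma~\ref{lem:GH} to the restriction of $\varphi_n$ to $G_n$, obtaining $p_n,V_n,\pi_n$.
Let $q_n\le p_n$ be the spectral projection of $\pi_n(\ii1)$ for the eigenvalue $\ii$.
It commutes with $\pi_n$.
As $\pi_n(\ii1)^4=p_n$ and $\|\pi_n(\ii1)-\ii p_n\|_2\to0$, we have $\Tr(q_n)\to1$.
Suppose that, for $\om$-almost all $n$,
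\begin{equation}\label{eq:extend}
g\mapsto q_n\pi_n(g)\quad\text{extends to a $*$-homomorphism on $\rr_{k(n)}$.}
\end{equation}
Compare it with the inclusion $\rr_{k(n)}\subseteq\q_n$.
Since $\q_n\overline\otimes B(K)$ is a factor, there is a partial isometry $y_n$ in it with
$y_n^*y_n\le1_{\q_n}$, $y_ny_n^*\le q_n$, $\Tr(y_n^*y_n)=\min(1,\Tr q_n)$ and $\pi_n(g)y_n=y_ng$ for
$g\in G_n$.
The contractions $w_n=V_n^*y_n\in\q_n$ satisfy
\[
\|w_n\|_2\ge\|y_n\|_2-4\delta_n,\qquad\|w_ng-\varphi_n(g)w_n\|_2\le5\delta_n\qquad(g\in G_n).
\]
So they represent a unitary $w\in\prod_\om\q_n$ with $\theta=\Ad w$ on $[G_n]$.

Assume now that $\theta(B_k)=B_k$.
Replacing each value of $\varphi_n$ by a nearest unitary in $\rr_{k(n)}$, we can take
$\q_n=\rr_{k(n)}=M_m(\C)$, where $m=2^{k(n)}\ge8$.
Let $G_n=SU(m)$, which contains $\ii1$.
For almost all $n$ the representation $\pi_n$ has dimension $m\Tr(p_n)<2m$.
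By Weyl's dimension formula, the only irreducible representations of $SU(m)$ of dimension less than $2m$ are
the trivial one, the standard one and its dual.
In these, $\ii1$ acts by $1$, $\ii$ and $-\ii$, respectively.
So $q_n\pi_n$ is a multiple of the standard representation, and \eqref{eq:extend} holds.
As every unitary in $B_k$ is a scalar multiple of an element of $[G_n]$, we get $w\in B_k$ with
$\theta=\Ad w$ on $B_k$.

In general, take $\q_n=\rr$, and let $G_n$ be the finite group of all $\ii^jX^sZ^t$ with
$s,t\in\F_2^{k(n)}$.
Then \eqref{eq:extend} holds, because the $X^sZ^t$ form a basis of $\rr_{k(n)}$.
So $\Ad w^*\circ\theta$ fixes $[G_n]$ pointwise for some unitary $w$.
Averaging over $G_n$ gives the conditional expectation onto $\rr_{k(n)}'$, whence $[G_n]'=B_k'$ and
$[G_n]''=B_k$.
Therefore $\Ad w^*\circ\theta$ maps $B_k$ onto itself, and the previous case applies.
\end{proof}

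\begin{proof}[Proof of Theorem~\ref{thm:local}]
The order-preserving map $\theta_*$ satisfies $\theta_*^m=\id$.
Since $\sN$ is linearly ordered, $\theta_*=\id$.
Choose $k\ge3$ with $F\subseteq B_k$, and apply Proposition~\ref{prop:inner} to $\theta$ in the linear case
and to $\theta\kappa$ in the conjugate-linear case.
As $\kappa(B_k)=B_k$, the desired formula holds in fact on all of $B_k$.
\end{proof}

\section{Local conjugacy and proof of the uniqueness theorems}\label{sec:unique}

We first show that two conjugations of $\rr^\om$ cannot be told apart on a separable subalgebra.

\begin{prop}\label{prop:localconj}
Let $\om$ be countably incomplete, let $\sigma$ and $\rho$ be conjugations of $\rr^\om$, and let
$F,G\subseteq\rr^\om$ be $\|\cdot\|_2$-separable sets with $\sigma=\rho$ on $G$.
Then there is a unitary $v\in G'$ with $\rho^v=\sigma$ on $F$.
\end{prop}

\begin{proof}
Using Lemma~\ref{lem:factor}, choose $k_1\le k_2\le\cdots$ such that $F\cup G\subseteq B_{k_1}$ and
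$\sigma(B_{k_j})\cup\rho(B_{k_j})\subseteq B_{k_{j+1}}$.
Then $P=\bigcup_jB_{k_j}$ is mapped onto itself by $\sigma$ and by $\rho$.
We claim that $\q=P'$ is a II$_1$-factor.
Let $x\in\q$ be represented by $(x_n)$.
Choose decreasing sets $I_j\in\om$ with empty intersection such that $x_n$ is within $1/j$ of
$\rr_{k_j(n)}'$ for $n\in I_j$, and put $l(n)=k_j(n)$ for $n\in I_j\setminus I_{j+1}$.
Then $x\in B_l'\subseteq\q$, and $B_l'=\prod_\om\rr_{l(n)}'$ is a II$_1$-factor.
So $\q$ is a union of II$_1$-subfactors, and the claim follows.

The algebra $P$ is contained in some $B_k$.
By the proof of Theorem~\ref{thm:local}, both $\sigma$ and $\rho$ agree on $B_k$ with inner perturbations of
$\kappa$.
Hence there is a unitary $w$ such that $\gamma=\Ad w\circ\rho$ agrees with $\sigma$ on $P$.
Put $c=w\rho(w)$.
Then $\gamma^2=\Ad c$ and $\gamma(c)=c$.
Moreover, $\gamma(P)=P$ and $\gamma^2=\id$ on $P$, so $\gamma(\q)=\q$ and $c\in\q$.
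Lemma~\ref{lem:cocycle} gives $y\in U(\q)$ with $y\gamma(y)c=1$.
For $z=yw$ this reads $z\rho(z)=1$, and we still have $\Ad z\circ\rho=\sigma$ on $P$.
If $x\in G$, then $zxz^*=\sigma(\rho(x))=x$.
The unitary $v\in W^*(z)$ from Lemma~\ref{lem:root} therefore has the required properties.
\end{proof}

Let $\n\equiv\rr$.
By the Keisler--Shelah theorem \cite{BBHU}, we have $\n^\om\cong\rr^\om$ for some ultrafilter $\om$.
Taking a further ultrapower, we may assume that $\om$ is countably incomplete.

\begin{cor}\label{cor:approx}
Let $\sigma$ and $\rho$ be conjugations of $\n\equiv\rr$, let $F,G\subseteq(\n)_1$ be finite, and let $\ep>0$.
Then there is $v\in U(\n)$ with $\|\rho^v(x)-\sigma(x)\|_2<\ep$ for $x\in F$ and
\[
\sum_{x\in G}\|[v,x]\|_2^2\le3\sum_{x\in G}\bigl(\|\sigma(x)-\rho(x)\|_2+\ep\bigr).
\]
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:localconj} to the conjugations induced on $\n^\om$.
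This gives $u\in U(\n)$ with $\|\rho^u(x)-\sigma(x)\|_2<\ep$ for $x\in F\cup\rho(G)$.
The unitary $z=u\rho(u)^*$ satisfies $z\rho(z)=1$ and $\rho^u=\Ad z\circ\rho$.
For $x\in G$ we have
\[
\|[z,x]\|_2=\|\rho^u(\rho(x))-x\|_2\le\|\sigma(\rho(x))-x\|_2+\ep=\|\rho(x)-\sigma(x)\|_2+\ep.
\]
Now apply Lemma~\ref{lem:root}.
\end{proof}

The existence of a real form is a consequence of local uniqueness, through the argument behind Beth's
definability theorem.

\begin{prop}\label{prop:exist}
Every II$_1$-factor $\n\equiv\rr$ with separable predual has a conjugation.
\end{prop}

\begin{proof}
For a tuple $a$ of contractions in $\rr$, or in an ultrapower of $\rr$, let
\[
D(a)=\inf_{v\text{ unitary}}\|\kappa^v(a)-a\|_2.
\]
This is a continuous function of the type of $a$ in the language of tracial von Neumann algebras enlarged by
a symbol for $\kappa$.
We claim that it depends only on the type of $a$ in the original language.
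If $a$ and $b$ have the same type in that language, then by the Keisler--Shelah theorem there is an
isomorphism $\theta$ between further ultrapowers with $\theta(a)=b$.
We may assume that these are ultrapowers of $\rr$ along countably incomplete ultrafilters.
By Proposition~\ref{prop:localconj}, $D(b)$ does not change when $\kappa$ is replaced by any other
conjugation.
Replacing it by $\theta\kappa\theta^{-1}$ gives $D(b)=D(a)$.

Restriction of types is a continuous surjection between compact Hausdorff spaces.
So $D$ is a continuous function of the type in the original language, that is, a uniform limit of first-order
formulas of that language \cite{BBHU}.
It is therefore defined on $\n$ as well, and the following first-order properties pass from $\rr$ to $\n$.
\begin{enumerate}[(i)]\itemsep0pt
\item $D$ is $2$-Lipschitz, and it does not increase when entries are deleted.
\item $|\operatorname{Im}\tau(p(a))|\le\deg(p)D(a)$ for every $*$-monomial $p$.
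\item Given $a$, a contraction $x$ and $\ep>0$, there is a tuple $(a',b,c)$ of contractions with
\[
\|a'-a\|_2\le D(a)+\ep,\qquad\|x-b-\ii c\|_2\le\ep,\qquad D(a',b,c)\le\ep.
\]
\end{enumerate}
To verify (iii) in $\rr$, let $\sigma=\kappa^v$ nearly attain the infimum defining $D(a)$, and take
$a'=(a+\sigma(a))/2$, $b=(x+\sigma(x))/2$ and $c=(x-\sigma(x))/2\ii$.

Let $(x_j)$ be a dense sequence in $(\n)_1$ in which each term occurs infinitely often.
Starting from the empty tuple, apply (iii) repeatedly, with $x=x_j$ and $\ep=2^{-j}$ in step $j$.
Each entry of the resulting tuples converges in $\|\cdot\|_2$.
The limits $a_1,a_2,\dots$ span a dense subspace of $\n$, and $D(a_1,\dots,a_m)=0$ for all $m$ by (i).
By (ii), all $*$-monomials in the $a_j$ have real trace.
So conjugating the coefficients of a $*$-polynomial in the $a_j$ conjugates its trace.
This operation is therefore well defined on the $*$-algebra generated by the $a_j$, and it extends to a
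conjugation of $\n$.
\end{proof}

We can now assemble the proof of the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) In view of Proposition~\ref{prop:exist}, we must show that any two conjugations $\rho_0$ and $\rho_1$ of
$\n$ are conjugate.
We use the intertwining argument of Evans and Kishimoto \cite{EK}.
Let $(x_i)_{i\ge1}$ be dense in $(\n)_1$, let $\eta_j=4^{-j}/(12j)$ for $j\ge1$, and put $V_0=V_1=1$.
Whenever $V_j$ has been defined, let
\[
G_j=\{x_i,\ V_jx_iV_j^*\mid1\le i\le j\}.
\]
For $j=0,1,2,\dots$ apply Corollary~\ref{cor:approx} with $\sigma=\rho_{j+1}$, $\rho=\rho_j$, $F=G_{j+1}$,
$G=G_j$ and $\ep=\eta_{j+1}$.
Call the resulting unitary $v_j$, and put $\rho_{j+2}=\rho_j^{v_j}$ and $V_{j+2}=v_jV_j$.
For $j\ge1$ and $x\in G_j$ we then have
\[
\|\rho_{j+1}(x)-\rho_j(x)\|_2<\eta_j\qquad\text{and}\qquad\|[v_j,x]\|_2^2\le12j\eta_j=4^{-j}.
\]
By the second estimate, for $r\in\{0,1\}$ both $\Ad V_{2j+r}$ and $\Ad V_{2j+r}^*$ converge pointwise, to an
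automorphism $\beta_r$ and to its inverse.
So $\rho_{2j+r}\to\beta_r\rho_r\beta_r^{-1}$.
By the first estimate the two limits coincide.

(b), (c) Let $\om$ be countably incomplete and let $\sigma,\rho$ be conjugations of $\rr^\om$.
Call \emph{partial conjugacy} the restriction of an inner automorphism $\Ad V^*$ to a $\sigma$-invariant von
Neumann subalgebra $P$ with separable predual on which $\rho^V=\sigma$.
Such a map intertwines $\sigma$ and $\rho$.
The identity of $\C1$ is an example.

Given a partial conjugacy and $x\in\rr^\om$, let $P_1=W^*(P,x,\sigma(x))$.
Proposition~\ref{prop:localconj}, applied to $\sigma$ and $\rho^V$, yields a unitary $v\in P'$ with
$\rho^{vV}=\sigma$ on $P_1$.
This extends the partial conjugacy to one whose domain contains $x$.
The inverse of a partial conjugacy is a partial conjugacy with the roles of $\sigma$ and $\rho$ exchanged, so
we can also add $x$ to the range.
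Thus the partial conjugacies form a back-and-forth system, and induction on first-order formulas shows
$(\rr^\om,\sigma)\equiv(\rr^\om,\rho)$.
Taking $\rho=\kappa$, and for $\sigma$ the conjugation induced on $\n^\om\cong\rr^\om$ by a given conjugation
of $\n$, we obtain (b).

By countable saturation of $\rr^\om$, the union of an increasing sequence of partial conjugacies is
implemented by a single unitary, and so it extends to a partial conjugacy.
Under the hypotheses of (c), $\rr^\om$ has cardinality $\aleph_1$.
A back-and-forth construction of length $\om_1$ then produces an automorphism of $\rr^\om$ which intertwines
$\sigma$ and $\kappa$.
\end{proof}

For finite groups we use Ocneanu's theorem \cite{Oc} (see also \cite{Ma}): on a McDuff factor with separable
predual, any two centrally free actions of a countable amenable group by approximately inner automorphisms
are cocycle conjugate.
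Here an action is centrally free if no group element other than the identity acts trivially on central
sequences.

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
The McDuff property is preserved by elementary equivalence \cite{FHS3}.
So $\n\cong\n\overline\otimes\rr$, and outer actions exist.
Every unitary cocycle of an outer action of a finite group on a II$_1$-factor is a coboundary \cite{Jo}, so it
suffices to verify the hypotheses of Ocneanu's theorem.

Let $\theta$ be a periodic automorphism of $\n$, and use the same letter for the induced automorphism of
$\n^\om\cong\rr^\om$.
Then $\theta_*=\id$, and Theorem~\ref{thm:local} shows that $\theta$ is approximately inner on $\n$.
Suppose that $\theta$ acts trivially on central sequences.
We have to show that it is inner.

There are a finite set $F\subseteq\n$ and $\delta>0$ such that $\|\theta(y)-y\|_2\le\frac12$ for all
$y\in U(\n)$ which commute with $F$ up to $\delta$.
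If $F\subseteq B_k$, this estimate holds for all $y\in U(B_k')$.
The element $a$ of least $2$-norm in the closed convex hull of $\{\theta(y)y^*\mid y\in U(B_k')\}$ is then
nonzero, and $\theta(y)a=ay$ for $y\in B_k'$.
Choose $l\ge j\ge\max(k,3)$ with $a\in B_j$ and $\theta^{-1}(B_j)\subseteq B_l$.
For $y\in B_l'$, both $y$ and $\theta(y)$ lie in $B_j'$, so
\[
0=\|(\theta(y)-y)a\|_2=\|\theta(y)-y\|_2\|a\|_2.
\]
Hence $\theta$ fixes $B_l'$ pointwise, and $\theta(B_l)=B_l$.
By Proposition~\ref{prop:inner} there is $w\in U(B_l)$ such that $\Ad w^*\circ\theta$ fixes $B_l$ and $B_l'$
pointwise.
For $m\ge l$, the same proposition shows that $\Ad w^*\circ\theta$ is implemented on $B_m$ by a unitary.
This unitary commutes with $B_l$ and with $B_l'\cap B_m$, hence with all elements $X^sZ^t$ of $B_m$, hence
with $B_m$.
So $\theta=\Ad w$ on all of $\n^\om$.

Represent $w$ by unitaries $w_n\in\n$.
For some $n$ we have $\|\theta(y)w_ny^*-w_n\|_2\le\frac12$ for all $y\in U(\n)$.
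The convexity argument above gives a nonzero $b\in\n$ with $\theta(y)b=by$ for all $y\in\n$.
Since $\n$ is a factor, $\theta$ is inner.
\end{proof}

\begin{rem}\label{rem:matrix}
The proof of Proposition~\ref{prop:pseudofinite} needs much more room than is occupied by $B_k$, and
uniqueness does fail for the matrix ultraproduct $\m=\prod_\om M_{2d_n}(\C)$, where $\om$ is a free
ultrafilter on $\N$ and $d_n\to\infty$.
Indeed, its real forms
\[
\prod\nolimits_\om M_{2d_n}(\R)\qquad\text{and}\qquad\prod\nolimits_\om M_{d_n}(\mathbb H)
\]
are not isomorphic.
They belong to the conjugations $\kappa(x)=\bar x$ and $\sigma(x)=J\bar xJ^*$, where $J$ is a real
skew-symmetric unitary matrix in each coordinate.
Now $\kappa$ fixes all self-adjoint elements of the ultraproduct of the diagonal algebras, and by
\cite[Section 3.2]{AT} every automorphism of $\m$ maps this subalgebra onto a unitary conjugate of itself.
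If $\kappa$ and $\sigma$ were conjugate, there would thus be orthonormal bases $(\xi_j)$ of the spaces
$\C^{2d_n}$, with rank one projections $p_j$, such that $\sigma$ fixes every element of $\m$ represented by
matrices $s=\sum_j\pm p_j$.
But $J\bar\xi_j\perp\xi_j$, so $\tau(s\sigma(s))$ has mean zero when the signs are chosen at random.
Some choice of signs therefore gives $\|s-\sigma(s)\|_2^2\ge2$ in every coordinate, a contradiction.
\end{rem}

\end{document}
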